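# Nonlinear stability of cosmic acceleration in nonlocal gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vardanyan, Akrami, Amendola and Silvestri (VAAS) found numerically that a term $m^2\Box^{-1}R$ in the action makes a homogeneous universe accelerate without a cosmological constant. They argued that the ghost of its local formulation does no harm. We prove that this acceleration is nonlinearly stable. Small perturbations of the initial data, with no symmetry and with the ghost allowed to be excited, stay small forever, and the universe accelerates at every point. Matter consists of finitely many perfect fluids with $0<w\le1/3$. The proof covers actions $R-2P(u)$ with $u=-\Box^{-1}(R+M^2)$ and $P$ unbounded with growth index $\beta$, a class that also contains the Maggiore–Mancarella model. The perturbed spacetimes are future geodesically complete for $\beta<4/3$ and end in a big rip for $\beta>4/3$. We also bound the drift of Newton's constant, for every $P$, by a multiple of $H^3/M^2$. For $M\ge200H_0$ this gives stable, action-based models that satisfy the lunar laser ranging limit, which the original model violates.

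## 1 Introduction

Inverse powers of the d'Alembertian give gravity a memory of the past expansion, and this memory can act as dark energy. The best-known examples are the models of Deser and Woodard [1] and of Maggiore and Mancarella (MM) [2]. VAAS [3] arrived at a simpler one, $R+m^2\Box^{-1}R$, from a theory of two nonlocally interacting metrics. They integrated its background equations for $m^2=0.232H_0^2$, obtained a history close to that of $\Lambda$CDM, and left perturbations open.

Later work clarified the homogeneous dynamics. Giani, Miranda and Piattella [4] derived $w_{\rm eff}\to-1$ and the growth law of $H$ by an asymptotic argument that assumes $R\ge0$. Giani and Piattella [5] extended the argument to other models. For the MM model, the phase space was mapped in [6] and recently confronted with DESI data [7], and the future big rip was found in [8]. Two problems remain.

The first is stability. The local formulation contains a ghost. It is usually set aside because the definition of $\Box^{-1}$ fixes the initial data of the auxiliary fields [3,8,9]. But inhomogeneities source those fields afterwards, and the evidence that the ghost stays under control is perturbative or numerical [8,10]. Global nonlinear results are available near flat space, for ghostly scalar theories [11] and for a different nonlocal model [12]. They are also available for accelerated expansion driven by a cosmological constant or a canonical scalar [13–16]. None of these applies here, where there is a ghost, no de Sitter solution is approached, and $H$ grows without bound. We know of no nonlinear stability theorem for an accelerating nonlocal cosmology.

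The second problem is observational. Belgacem, Finke, Frassino and Maggiore [17] showed that lunar laser ranging (LLR) excludes the Deser–Woodard and MM models, because their Newton constant drifts too fast. Their argument applies to the VAAS model as well. The only model that survives their analysis, the RT model, has no known action.

In this paper we address both problems for a class that contains the VAAS and MM models:

- **Theorem 1** establishes the accelerating background for all parameter values, with no assumption on the sign of $R$.
- **Proposition 1** shows that shifting $R$ by a constant under $\Box^{-1}$ removes the conflict with LLR.
- **Theorem 2**, the main result, proves global nonlinear stability without symmetry.

The proof of Theorem 2 makes the separate-universe picture [18] rigorous for these models. It borrows the damped wave gauge of Ringström [14], and the idea of interpolating against a slowly growing high-order energy from work on big bang stability [19]. The new ingredients are a conformal frame adapted to the running Hubble rate and an estimate for the modes that are damped only as a power of the number of $e$-folds.

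Section 2 defines the models, Section 3 treats their backgrounds and LLR, and Section 4 proves stability. Section 5 concludes, and the appendix contains one linear computation. We set $8\pi G=1$.

## 2 The $P(u)$ models

Consider

$$S=\frac12\int d^4x\sqrt{-g}\,[R-2P(u)]+S_{\rm matter},\qquad u=-\frac1\Box(R+M^2),\qquad M\ge0. \tag{2.1}$$

We take $P$ smooth on a neighbourhood of $[0,\infty)$, with $P(0)=0$, $P_u>0$ for $u>0$, and $P\to\infty$. As $u\to\infty$ we require

$$\frac{uP_{uu}}{P_u}\to\beta-1,\qquad \frac{u^j\,\partial_u^{j+1}P}{P_u}=O(1)\quad\text{for every } j. \tag{2.2}$$

By l'Hôpital's rule, $uP_u/P\to\beta\ge0$. We have three examples in mind.

| Model | $P(u)$ | $M$ | $\beta$ |
|---|---|---|---|
| VAAS | $m^2u/2$ | $0$ | $1$ |
| MM | $m^2u^2/12$ | $0$ | $2$ |
| logarithmic | $\frac12m^2\ln(1+u)$ | $M\gg H_0$ | $0$ |

Matter is a finite sum of separately conserved fluids, with $\rho_I>0$ and $p_I=w_I\rho_I$. We assume $0\le w_I\le1/3$, with at least one $w_I<1/3$. The totals are $\rho$ and $p$.

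### 2.1 Localization

As usual [20], we impose the definition of $u$ with a Lagrange multiplier, here $F-1$. The gravitational Lagrangian becomes

$$FR-\nabla F\cdot\nabla u-2V,\qquad V=P(u)+\tfrac12M^2(1-F).$$

The field equations are

$$FG_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)F-\nabla_{(\mu}F\nabla_{\nu)}u+\left(\tfrac12\nabla F\cdot\nabla u+V\right)g_{\mu\nu}=T_{\mu\nu}, \tag{2.3}$$

$$\Box F=2P_u,\qquad \Box u=-R-M^2. \tag{2.4}$$

The nonlocal theory, with the retarded $\Box^{-1}$, consists of the solutions for which

$$u=0,\qquad F=1,\qquad \partial_nu=\partial_nF=0 \tag{2.5}$$

on an initial slice with normal $n$. On that slice the constraints are those of general relativity with no cosmological constant.

The trace of (2.3), combined with (2.4), gives

$$FR=-T+4V+6P_u+\nabla F\cdot\nabla u,\qquad \nabla_\mu(F\nabla^\mu u)=T-4V-6P_u-M^2F. \tag{2.6}$$

Two ratios will recur:

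$$\epsilon=P_u/V,\qquad \chi=M^2F/V.$$

### 2.2 The ghost in the Einstein frame

Put $F=e^{-\varphi}$, $\psi=u-\frac32\varphi$ and $\tilde g=Fg$. The Lagrangian is then $\tilde R+\tilde\nabla\varphi\cdot\tilde\nabla\psi-2V/F^2$, so that

$$\tilde R_{\mu\nu}=\frac{V}{F^2}\tilde g_{\mu\nu}-\partial_{(\mu}\varphi\,\partial_{\nu)}\psi+\frac1F\left(T_{\mu\nu}-\tfrac12Tg_{\mu\nu}\right). \tag{2.7}$$

The kinetic matrix is indefinite, so one combination of the scalars is a ghost for every $P$.

## 3 Homogeneous cosmology and expansion histories

### 3.1 Background equations

Take a flat FLRW metric, and let a prime denote $d/dN$ with $N=\ln a$. Define $y=\varphi'$, $q=u'$, $\xi=H'/H$ and

$$\mathcal S=\tfrac12(\rho-p)+V+P_u,\qquad \mathcal S_u=\rho-3p+4V+6P_u+M^2F.$$

The $00$ component of (2.3) is the constraint

$$3FH^2\left(1-y+\tfrac16yq\right)=\rho+V. \tag{3.1}$$

The difference of the $00$ and spatial components gives $d(a^3FH)/dt=a^3\mathcal S$. With $\mathcal K=a^3FH$ and $k=\mathcal S/(FH^2)$, this equation and (2.4), (2.6) read

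$$\mathcal K'=k\mathcal K,\qquad y'=k\left(\frac{2P_u}{\mathcal S}-y\right),\qquad q'=k\left(\frac{\mathcal S_u}{\mathcal S}-q\right). \tag{3.2}$$

These equations preserve (3.1). Since $\xi=k+y-3$, they also imply

$$\Delta\equiv2\xi+\frac{\rho+p}{FH^2}=y(q-4)+\frac{2P_u}{FH^2}. \tag{3.3}$$

When $F\simeq1$, we have $\Delta\simeq-3(1+w_{\rm DE})\Omega_{\rm DE}$. Thus $\Delta$ measures how far the dark energy is from a cosmological constant.

### 3.2 Cosmic acceleration, and comparison of the VAAS and MM models

**Theorem 1.** *The expanding solution with data (2.5) at $N=N_i$ exists for all $N\ge N_i$. It satisfies $H>0$, $0<F\le1$, $0\le y<2$, $q\ge0$ and $R\ge0$. As $N\to\infty$,*

$$q\to4,\qquad \epsilon,\chi\to0,\qquad \frac y\epsilon\to2,\qquad \frac{3FH^2}{V}\to1,$$

$$w_{\rm eff}\equiv-1-\tfrac23\xi=-1-(2+o(1))\frac{P_u}{P},\qquad H=P^{3/4+o(1)}=N^{3\beta/4+o(1)}.$$

*The remaining cosmic time is infinite if $\beta<4/3$ and finite if $\beta>4/3$.*

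*Proof.* Initially $\mathcal S_u>0$, so $q$ and $u$ become positive. While $u>0$, (3.2) gives $y>0$. Then $F<1$ and $V>0$, so $\mathcal S_u>0$ and $q>0$. Hence $u$ stays positive and $V$ increases. Since $2P_u/\mathcal S<2$, we also have $y<2$. Finally $\nabla F\cdot\nabla u=FH^2yq\ge0$, so (2.6) gives $R\ge0$.

Now consider a bounded interval of $N$. There $F\ge e^{-2(N-N_i)}$, and $\mathcal S\ge\rho/3$ is bounded below. The inequality $\mathcal S_u/\mathcal S\le6+M^2/\mathcal S$ bounds $q$, hence $u$ and $\mathcal S$. The equation

$$(\mathcal K^2)'=2a^6F\mathcal S$$

then bounds $H$ above and away from zero. So the solution is global in $N$. The same equation shows that $\mathcal K\to\infty$, that is, $\int k\,dN=\infty$.

If $x'=A(X-x)$ with $A>0$ and $\int A\,dN=\infty$, then all limit points of $x$ lie between $\liminf X$ and $\limsup X$. We use this fact repeatedly.

Since $\rho/V\to0$, we have $\liminf\mathcal S_u/\mathcal S\ge4$. Therefore $u\to\infty$, $V/P\to1$ and $\epsilon,\chi\to0$. Equations (3.2) now give $y\to0$ and $q\to4$, and (3.1) gives $3FH^2/V\to1$ and $k\to3$. Next,

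$$(\ln\epsilon)'=q\frac{P_{uu}}{P_u}-\epsilon q-\tfrac12\chi y\to0. \tag{3.4}$$

The equation for $y/\epsilon$ thus has $A=k+(\ln\epsilon)'\to3$ and $X\to2$. By (3.4), $\epsilon$ decays more slowly than any exponential, so $\rho/V=o(\epsilon)$. Equation (3.3) then yields $\xi/\epsilon\to3$.

Integrating this with $d\ln P=(4+o(1))\,\epsilon\,dN$ gives the growth of $H$. The last claim follows from $t=\int dN/H$. ∎

The VAAS model therefore has $w_{\rm eff}\simeq-1-1/(2N)$ at late times and expands forever, while the MM model ends in a big rip. This confirms the asymptotics found in [4,5,8] and proves the assumption made in [4,5].

### 3.3 Comparison with lunar laser ranging

The coefficient of $G_{\mu\nu}$ in (2.3) gives $G_{\rm eff}=G/F$. We follow [17] in assuming that the solar system sees the cosmological value of $F$, with no screening. Then $\dot G_{\rm eff}/G_{\rm eff}=Hy$.

The measured value is $(-5.0\pm9.6)\times10^{-15}\,{\rm yr}^{-1}$ [21]. At two standard deviations this requires $y\le2\times10^{-4}$ today.

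**Proposition 1.** *Let $N\ge N_i+1$. In the VAAS model, $y\ge0.198\,m^2/H^2$. In every model (2.1), whenever $M\ge12H$,*

$$0<y\le\frac{6\Delta H^2}{M^2},\qquad 1-F\le\frac{(6+\Delta)H^2}{M^2}. \tag{3.5}$$

*Proof.* Since $R=6H^2(\xi+2)\ge0$, the product $a^2H$ is nondecreasing. Therefore

$$\mathcal T\equiv a^{-3}\int_{t_i}^ta^3\,dt\ge\frac{1-e^{-5(N-N_i)}}{5H}\ge\frac{0.198}{H}.$$

In the VAAS model $-\dot F=m^2\mathcal T$ and $F\le1$, which gives the first claim.

In general, (2.4) and $R\ge0$ give $\dot u\ge M^2\mathcal T$. For $M\ge12H$ this implies $q-4\ge M^2/(6H^2)$. By (3.3), $y(q-4)\le\Delta$, which bounds $y$. Finally, (3.1) gives $\frac12M^2(1-F)\le V\le3H^2(1+\Delta/6)$. ∎

For the parameter used in [3] we get $y\ge0.045$, more than two hundred times the limit.

On the other hand, $\Delta\le1$ today for any history with $\dot H\le0$ and $(\rho+p)/(3FH^2)\le1/3$. Any such model with $M\ge200H_0$ has $y\le1.5\times10^{-4}$ and satisfies the limit. This holds for every $P$ and does not require $w_{\rm DE}$ to be close to $-1$.

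The logarithmic model shows that the expansion history of [3] need not be given up. The following is a leading-order estimate, and no theorem depends on it. During matter domination with $H\ll M$, (2.4) gives

$$u\simeq\frac{M^2t^2}{6},\qquad -\dot F\simeq\frac{6m^2}{M^2t}.$$

Hence $-(\rho_{\rm DE}+p_{\rm DE})\simeq-\dot F\dot u\simeq2m^2$, and

$$\rho_{\rm DE}\simeq6m^2(N-N_*),\qquad w_{\rm DE}\simeq-1-\frac1{3(N-N_*)}.$$

Take $M$ near the Hubble rate at matter–radiation equality, about $1.5\times10^5H_0$. Then $N_*=N_{\rm eq}+O(1)$. This is the same law for $w_{\rm DE}$ as in the VAAS model, where $u\simeq2(N-N_{\rm eq})$. Yet (3.5) now gives $y\lesssim3\times10^{-10}$. The price is the second scale $M$, which enters $w_{\rm DE}$ only logarithmically.

## 4 Inhomogeneities and the problem of ghosts

Fix a background from Theorem 1 with all $w_I>0$, and denote it by bars. Cold matter is represented by an arbitrarily small positive $w_I$. We take the spatial slices to be a torus $\mathbb T^3$ of any size.

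Initial data consist of the spatial metric, the extrinsic curvature, the fields $u$ and $F$ with their normal derivatives, and the fluid variables. They must satisfy the constraints. They need not satisfy (2.5), so the ghost may be excited from the start.

**Theorem 2.** *There is an integer $\ell$ with the following property. For every small $\delta>0$, all data sufficiently close in $H^{\ell+1}(\mathbb T^3)$ to those of the background at $N_i$ have a future development that satisfies (i)–(iii).*

*(i) It is foliated by spacelike slices whose label $\tau$ runs to infinity. In suitable coordinates, the following stay smaller than $\delta$ everywhere: the frame components of $g-\bar g$, the fluid velocities, $\ln(\rho_I/\bar\rho_I)$, $\ln(F/\bar F)$ and $(u-\bar u)/(1+\bar u)$.*

*(ii) Let $\mathcal H^2=V/(3F)$. As $\tau\to\infty$, uniformly in space, the extrinsic and spacetime curvatures obey*

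$$K^i{}_j=\mathcal H\left(\delta^i_j+o(1)\right),\qquad R^{AB}{}_{CD}=\mathcal H^2\left(\delta^A_C\delta^B_D-\delta^A_D\delta^B_C+o(1)\right)$$

*in an orthonormal frame adapted to the slices. In particular, the expansion accelerates at every point.*

*(iii) If $\beta<4/3$, it is future causally geodesically complete. If $\beta>4/3$, every future-directed timelike curve has finite length, and $R\to\infty$ along every future-inextendible one.*

We use the standard theory of quasilinear symmetric hyperbolic systems on $\mathbb T^3$ [22,23]. For $\ell\ge3$, data in $H^\ell$ have a unique local solution, which depends continuously on them. The solution continues while its $C^1$ norm is bounded and its values stay in a compact subset of the domain of the coefficients.

### 4.1 A frame with unit Hubble rate

At late times $V>0$, and we can define

$$\hat g=\frac{V}{3F}\,g=e^{-2\alpha}g=e^{2\sigma}\tilde g.$$

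Then

$$d\sigma=\left(1+\tfrac14\chi\right)d\varphi+\tfrac12\epsilon\,du,\qquad d\alpha=\tfrac12d\varphi-d\sigma. \tag{4.1}$$

Let $\mathcal L=e^{-2\sigma}\tilde\Box=\hat\Box-2\hat\nabla\sigma\cdot\hat\nabla$. Equations (2.4), (2.6) and (2.7) become

$$\mathcal L\varphi=-6\epsilon,\qquad \mathcal Lu=-12-18\epsilon-3\chi+3T/V, \tag{4.2}$$

$$\hat R_{\mu\nu}+2\hat\nabla_\mu\hat\nabla_\nu\sigma+2\partial_\mu\sigma\partial_\nu\sigma+\hat g_{\mu\nu}\mathcal L\sigma=3\hat g_{\mu\nu}-\partial_{(\mu}\varphi\,\partial_{\nu)}\psi+\frac3V\sum_I\rho_I\left[(1+w_I)v_{I\mu}v_{I\nu}+\tfrac12(1-w_I)\hat g_{\mu\nu}\right]. \tag{4.3}$$

Here $v_I$ is the fluid velocity normalized with $\hat g$. In (4.3) we evaluate $\mathcal L\sigma$ by the chain rule and (4.2), so that it contains no second derivatives.

Write the background value of $\hat g$ as $-d\tau^2+b^2d\mathbf x^2$. Set $h=\partial_\tau\ln b$ and $\kappa=3h-2\partial_\tau\bar\sigma$. We have $b=ae^{-\bar\alpha}$ and $dN/d\tau=(3\bar FH^2/\bar V)^{1/2}\to1$, so Theorem 1 gives

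$$h\to1,\quad \kappa\to3,\quad \partial_\tau\bar u\to4,\quad \partial_\tau\bar\varphi=O(\bar\epsilon),\quad \bar\rho/\bar V=O(e^{-2\tau}). \tag{4.4}$$

The first four quantities are smooth functions of $y$, $q$, $\epsilon$, $\chi$ and $3FH^2/V$. The derivatives of these five tend to zero, so the derivatives of the four do too.

By (2.2) and (3.4), $\bar u\bar\epsilon$ is bounded and $\bar u\,\partial_\tau\ln\bar\epsilon\to-4$. Also $\bar\epsilon\bar\chi\le M^2P_u/P^2$. Hence, for large $\tau$, the function $\bar\epsilon$ decreases and

$$\int_\tau^\infty\frac{\bar\epsilon}{\bar u}\,d\tau'\le\bar\epsilon(\tau),\qquad \int^\infty\lambda\,d\tau<\infty,\qquad\text{where }\lambda\equiv\bar\epsilon\bar\chi+e^{-2\tau}. \tag{4.5}$$

For each fluid, define $\zeta$ by $\rho\propto e^{(1+w)(\zeta-3\alpha)}b^{-3(1+w)}$, normalized so that $\bar\zeta=0$. With $\Pi^{\mu\nu}=\hat g^{\mu\nu}+v^\mu v^\nu$, the Euler equations are

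$$v\cdot\partial\zeta+\hat\nabla\cdot v=3hv^0,\qquad v\cdot\hat\nabla v^\mu+\Pi^{\mu\nu}\partial_\nu\left[w\zeta+(1-3w)\alpha-3w\ln b\right]=0. \tag{4.6}$$

### 4.2 Hyperbolic formulation

We use the frame $e_0=\partial_\tau$, $e_i=b^{-1}\partial_i$, and write $\gamma_{AB}=\hat g(e_A,e_B)$. Define the gauge vector

$$\mathcal D^\mu=\mathcal Lx^\mu+\kappa\delta^\mu_0=-\hat g^{\rho\lambda}\hat\Gamma^\mu_{\rho\lambda}-2\hat\nabla^\mu\sigma+\kappa\delta^\mu_0,$$

which vanishes on the background. To the left side of (4.3) we add $\hat\nabla_{(\mu}\mathcal D_{\nu)}+\mathcal M_{\mu\nu}$, where, in frame components,

$$\mathcal M_{00}=-\mathcal D^0,\qquad \mathcal M_{0i}=\mathcal D^i,\qquad \mathcal M_{ij}=-\mathcal D^0\delta_{ij}. \tag{4.7}$$

This cancels $2\hat\nabla\hat\nabla\sigma$ and reduces the principal part of the Ricci tensor to $-\frac12\hat g^{\rho\lambda}\partial_\rho\partial_\lambda\hat g_{\mu\nu}$.

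On a starting slice we choose $\gamma_{00}=-1$ and $\gamma_{0i}=0$, and fix $\partial_\tau\gamma_{0A}$ by $\mathcal D=0$. The usual argument then applies [14]. The constraints give $\partial_\tau\mathcal D=0$ on the slice, and the Bianchi identity for $\tilde g$ gives a linear homogeneous wave equation for $\mathcal D$. So $\mathcal D$ vanishes, and the reduced system solves the original one.

For each $\Phi\in\{\gamma_{AB},\varphi,u\}$, introduce $\Phi_A=e_A\Phi$ as further unknowns. The wave equations become

$$\partial_\tau\Phi=\Phi_0,\qquad \partial_\tau\Phi_i=e_i\Phi_0-h\Phi_i,\qquad -\gamma^{00}\partial_\tau\Phi_0=2\gamma^{0i}e_i\Phi_0+\gamma^{ij}e_i\Phi_j+\dots, \tag{4.8}$$

where the dots contain no derivatives of the unknowns. The relation $\Phi_i=e_i\Phi$ is preserved, and multiplying the middle equation by $\gamma^{ij}$ makes the system symmetric. The sign of the ghost's kinetic term appears only in lower-order terms.

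For the fluids, take $\zeta$ and the frame components $v^i$ as unknowns, and let $J^A_j=\partial v^A/\partial v^j$ at fixed $\gamma$. Multiply the first equation of (4.6) by $w$ and contract the second with $J_k$. Since $v\cdot J_k=0$, the principal parts are

$$w\,v^Ae_A\zeta+wJ^A_j\,e_Av^j,\qquad (J_k\cdot J_j)\,v^Ae_Av^j+wJ^A_k\,e_A\zeta.$$

These are symmetric, and hyperbolic near the background because $w>0$.

We sort the deviations from the background into $z=(Y,c,r,s)$:

- $r=u/\bar u-1$, and $s=(u_A-\bar u_A)$.
- $c$ contains $\gamma_{ij}-\delta_{ij}$, $\varphi-\bar\varphi$, all $\zeta_I$, and $v_I^i$ for fluids with $w_I=1/3$.
- $Y$ contains $\gamma_{00}+1$, $\gamma_{0i}$, all $e_C\gamma_{AB}$, $\varphi_A-\bar\varphi_A$, and $v_I^i$ for fluids with $w_I<1/3$.

The full system takes the form

$$\partial_\tau z=b^{-1}B^i(z)\,\partial_iz+f(\tau,z),\qquad f(\tau,0)=0. \tag{4.9}$$

There is a smooth positive definite $A(z)$ for which each $AB^i$ is symmetric.

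Apart from the factor $\bar\rho_I/\bar V$, the function $f$ involves $b$ only through $h$, $\kappa$ and their first derivatives. Condition (2.2) gives $\partial_r^j\epsilon=O(\bar\epsilon)$. Together with (4.4), this shows that $f$ and all its $z$-derivatives are bounded for small $z$, uniformly in large $\tau$.

### 4.3 Evolution at a single point

We first treat the gradient term in (4.9) as an external force $j$. This force has no $r$-component, because the $r$ equation is exactly

$$\partial_\tau(\bar ur)=s_0. \tag{4.10}$$

**Lemma 1.** *There are $\eta>0$, $\tau_*$ and $C_*\ge1$ with the following property. Let $\tau_1\ge\tau_*$, and let $\partial_\tau z=f(\tau,z)+j$ on $[\tau_1,\tau_2]$, with $|z|\le\eta$ and $j_r=0$. Then*

$$\sup|z|\le C_*\,\mathcal I,\qquad \mathcal I\equiv|z(\tau_1)|+\int_{\tau_1}^{\tau_2}|j|\,d\tau.$$

*Proof.* Below, $C$ denotes constants independent of $\eta$, $\tau_1$ and $\tau_2$. We choose $\tau_*$ after $\eta$, so that $\bar\epsilon$, $\bar\chi$, $\int_{\tau_*}^\infty\lambda$ and all background quantities that tend to zero are at most $\eta$.

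*Step 1: the force at $Y=0$.* Suppose first that $r$, $s$ and $\varphi-\bar\varphi$ also vanish. A constant $\gamma_{ij}$ describes the background in linearly transformed spatial coordinates, and it still has $\mathcal D=0$. On this metric, constant $\zeta_I$ and constant radiation velocities solve (4.6). For radiation this is conformal invariance. The only mismatch is in the matter sources of (4.2) and (4.3), and it is $O(e^{-2\tau}|c|)$.

Now restore $r$, $s$ and $\varphi-\bar\varphi$. In the equations for $\gamma$, $\varphi$ and the fluids, they enter only through $\epsilon$, $\partial_u\epsilon$, $\chi$, $u_A$ and $\rho_I/V$. By (4.1)–(4.3), each occurrence of $\chi$ or $u_A$ is multiplied by $\epsilon$, $\partial_u\epsilon$ or $\varphi_A$. At $Y=0$ all three factors are $O(\bar\epsilon)$. Moreover,

$$\partial_\varphi\epsilon=-\tfrac12\epsilon\chi,\qquad \partial_\varphi\chi=-\chi\left(1+\tfrac12\chi\right),\qquad \partial_r\chi=-\bar u\epsilon\chi.$$

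So the derivatives of these equations with respect to $r$ and $s$ are $O(\bar\epsilon)$, and those with respect to $\varphi$ are $O(\lambda)$. Thus

$$|f_Y|+|f_c|\le C\bar\epsilon(|r|+|s|)+C\lambda|c|\qquad\text{at }Y=0. \tag{4.11}$$

*Step 2: differential inequalities.* The appendix shows that $\partial_Yf_Y(\tau,0)$ tends to a constant matrix whose eigenvalues are all negative. Measure $Y$ in a Lyapunov norm for that matrix. For small $\eta$ and some $k_0>0$, (4.11) gives

$$\partial_\tau|Y|\le-k_0|Y|+C\left(\bar\epsilon|r|+\bar\epsilon|s|+\lambda|c|+|j|\right), \tag{4.12}$$

$$|\partial_\tau c|\le C\left(|Y|+\bar\epsilon|r|+\bar\epsilon|s|+\lambda|c|+|j|\right). \tag{4.13}$$

At $Y=0$ and $j=0$, the equations for $u_A$ are $\partial_\tau u_i=-hu_i$ and

$$\partial_\tau u_0=-3hu_0-2\hat\nabla\sigma\cdot\hat\nabla u+12+18\epsilon+3\chi-3T/V.$$

Subtracting the background and restoring $Y$ and $j$, we obtain

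$$\partial_\tau|s|\le-\tfrac12|s|+C\left(|Y|+\eta|r|+(\bar\chi+e^{-2\tau})|c|+|j|\right). \tag{4.14}$$

*Step 3: closing the estimates.* The function $\bar\epsilon$ is not integrable, so uniform bounds on $r$ and $s$ would not control (4.13). We use weighted integrals instead:

$$I_Y=\int|Y|,\quad I_r=\int\bar\epsilon|r|,\quad I_s=\int\bar\epsilon|s|,\quad \Sigma=I_Y+I_r+I_s+\sup|c|.$$

Multiply (4.14) by the decreasing function $\bar\epsilon$ and integrate. This gives $I_s\le C\mathcal I+C\eta\Sigma$. Equation (4.10) gives

$$|r(\tau)|\le\frac1{\bar u(\tau)}\left(\bar u(\tau_1)|r(\tau_1)|+\int_{\tau_1}^\tau|s|\right). \tag{4.15}$$

Multiply by $\bar\epsilon$, exchange the order of integration and use (4.5). The result is

$$I_r\le\bar u(\tau_1)\bar\epsilon(\tau_1)|r(\tau_1)|+I_s\le C\mathcal I+C\eta\Sigma.$$

Integrating (4.12), and then (4.13), gives the same bound for $\sup|Y|+I_Y$ and for $\sup|c|$. So $\Sigma\le C\mathcal I+C\eta\Sigma$. For small $\eta$ we conclude that $\Sigma+\sup|Y|\le C\mathcal I$.

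Finally, (4.14) gives $\sup|s|\le C\mathcal I+C\eta\sup|r|$. Since $\partial_\tau\bar u\ge1$, (4.15) gives $\sup|r|\le\mathcal I+\sup|s|$. For small $\eta$, both are at most $C\mathcal I$. ∎

### 4.4 Control of the gradients

**Lemma 2.** *There are $\ell$, $\tau_1$ and $\delta_0>0$ with the following property. If $\|z(\tau_1)\|_{H^\ell}+\|z(\tau_1)\|_\infty\le\delta\le\delta_0$, then the solution of (4.9) exists for all $\tau\ge\tau_1$, and*

$$\|z\|_\infty\le2C_*\delta,\qquad b^{-1}\|\partial z\|_\infty\le\tfrac12\delta\,e^{-(\tau-\tau_1)/4}, \tag{4.16}$$

*where $\partial$ denotes spatial derivatives.*

*Proof.* Consider the maximal interval on which

$$\|z\|_\infty\le3C_*\delta\le\eta,\qquad b^{-1}\|\partial z\|_\infty\le\delta.$$

Define the positive energy

$$\mathcal E=\sum_{|J|\le\ell}\int_{\mathbb T^3}\partial^Jz\cdot A(z)\,\partial^Jz.$$

Split $f=f_z(\tau,0)z+f_2$. The linear part commutes with $\partial^J$, so its contribution to $\partial_\tau\mathcal E$ is at most $C_0\mathcal E$, with $C_0\ge1$ *independent of $\ell$*. The Moser inequalities [23] give

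$$\|f_2\|_{H^\ell}\le C_\ell\|z\|_\infty\|z\|_{H^\ell},\qquad \left\|[\partial^J,B^i]\partial_iz\right\|_{L^2}\le C_\ell\|\partial z\|_\infty\|z\|_{H^\ell}.$$

Integrating the principal term by parts leaves $\partial_\tau A$ and $b^{-1}\partial_i(AB^i)$, both of which are $O(\delta)$. Thus $\partial_\tau\mathcal E\le(C_0+C_\ell\delta)\mathcal E$. Once $C_\ell\delta\le1$, this implies

$$\|z\|_{H^\ell}\le C\delta\,e^{C_0(\tau-\tau_1)}.$$

Fix $\ell\ge12C_0$. Sobolev embedding and interpolation give

$$\|\partial z\|_\infty\le C\|z\|_{H^3}\le C_\ell\|z\|_{L^2}^{1-3/\ell}\|z\|_{H^\ell}^{3/\ell}\le C_\ell\,\delta\,e^{(\tau-\tau_1)/4}.$$

For large $\tau$ we have $b\ge e^{\tau/2}$, so

$$b^{-1}\|\partial z\|_\infty\le C_\ell\,e^{-\tau_1/2}\,\delta\,e^{-(\tau-\tau_1)/4}.$$

The constant does not depend on $\tau_1$. Choose $\tau_1$ so large that the second bound in (4.16) holds and that the force $j=b^{-1}B^i\partial_iz$ obeys $\int\|j\|_\infty\,d\tau\le\delta$. Lemma 1, applied at each spatial point, gives the first bound in (4.16).

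Both assumed bounds have been improved. Continuity and the continuation criterion then make the solution global. ∎

### 4.5 Proof of Theorem 2

Between $N_i$ and $\tau_1$ the background is smooth and has $F>0$. On this finite interval we apply the reduction of Section 4.2 to $\tilde g$ itself, which is regular at $V=0$. By continuous dependence, sufficiently close data produce a close solution, with $z(\tau_1)$ as small as we wish. Lemma 2 then proves (i), with one coordinate system before $\tau_1$ and one after.

For (ii), the source in (4.12) tends to zero uniformly, so $Y\to0$ uniformly. Equations (4.9), (4.11) and (4.16) then give $e_AY\to0$. Thus the first and second frame derivatives of $\gamma_{AB}$ and of $\varphi$ tend to zero, while those of $u$ stay bounded.

Since also $h\to1$ and $\partial_\tau h\to0$, the curvatures of $\hat g$ tend to those of de Sitter space with unit Hubble rate. By (4.1), the first and second frame derivatives of $\alpha$ tend to zero too. The conformal transformation $g=e^{2\alpha}\hat g$, with $e^{-\alpha}=\mathcal H$, now gives (ii).

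For (iii), let $\mathcal N$ be the lapse of $g$. It is comparable to $e^{\bar\alpha}$, and $e^{\bar\alpha}d\tau=dt$ is the background cosmic time. Consider a causal geodesic with affine parameter $\varsigma$, spatial momentum $k^i$, and energy $E$ relative to the slices. It obeys

$$\frac{dE}{d\varsigma}=-K_{ij}k^ik^j-E\,k^i\partial_i\ln\mathcal N,\qquad \frac{d\tau}{d\varsigma}=\frac E{\mathcal N}.$$

By (ii), $K_{ij}$ is eventually positive. Hence $d\ln E/d\tau\le Cb^{-1}\|\partial z\|_\infty$, which is integrable by (4.16). So $E$ is bounded, and $d\varsigma$ is at least a constant times $dt$. For $\beta<4/3$, Theorem 1 gives $\int dt=\infty$, and the geodesic is complete.

For $\beta>4/3$, the length of any timelike curve is at most $C\int dt<\infty$. Every future-inextendible one reaches $\tau\to\infty$, where $R\simeq12\mathcal H^2\to\infty$. ∎

## 5 Conclusions and outlook

The acceleration found by VAAS is a property of an open set of inhomogeneous solutions of the full field equations. At the classical level the ghost causes no runaway near these solutions, even when the nonlocal initial conditions (2.5) are slightly violated. Gradients redshift exponentially, and the evolution left at each point is stable. The same is true of the MM model up to its big rip, and of the whole class (2.1).

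That class also contains models that avoid the LLR exclusion while keeping an action and a dynamical dark energy. Since Theorem 2 holds for every $M$, these models are nonlinearly stable too.

The results have four limits:

- They are classical, and say nothing about quantizing the ghost.
- The neighbourhood in Theorem 2 is not quantified, and does not describe collapsed structures.
- Exactly pressureless dust is covered by Theorem 1 and Proposition 1, but not by Theorem 2. Including it would require elliptic estimates of the kind used in [24].
- We have not fitted the logarithmic model to cosmological data. That is the natural next test.

## Appendix A: Linearization of the decaying sector

We compute the limit of $\partial_Yf_Y(\tau,0)$. By (4.4), the limit is obtained by setting $h=1$, $\kappa=3$, $\bar u_0=4$ and $\bar\epsilon=\bar\chi=\bar\varphi_A=\bar\rho/\bar V=0$. Here a dot denotes $\partial_\tau$.

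The matrix is block triangular, with the blocks in the following order.

1. The spatial-derivative variables obey $\dot\Phi_i=-\Phi_i$, by (4.8).
2. The variable $\varphi_0$ obeys $\dot\varphi_0=-3\varphi_0$, by (4.2).
3. The metric variables $\gamma_{0A}$ and $\dot\gamma_{AB}$ are sourced by the first two blocks.
4. The velocities obey $\dot v^i=-(1-3w)v^i$, up to terms from the earlier blocks, by (4.6). Only fluids with $w<1/3$ occur in $Y$.

It remains to compute the third diagonal block. It is the homogeneous linearization of

$$\hat R_{AB}-3\gamma_{AB}+\hat\nabla_{(A}\mathcal D_{B)}+\mathcal M_{AB}=0$$

about de Sitter space. Write $\gamma_{00}=-1-2n$. Let $\Theta_{ij}=\frac12\dot\gamma_{ij}-n\delta_{ij}$ be the perturbation of the extrinsic curvature, and let $\theta$ be its trace. Then

$$\mathcal D^0=\dot n+3n-\theta,\qquad \mathcal D^i=\dot\gamma_{0i}+2\gamma_{0i},$$

so $(n,\gamma_{0i},\Theta_{ij},\mathcal D^A)$ are equivalent variables. The three terms of the equation have the following components.

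| Component | $\hat R_{AB}-3\gamma_{AB}$ | $\hat\nabla_{(A}\mathcal D_{B)}$ | $\mathcal M_{AB}$ |
|---|---|---|---|
| $00$ | $-\dot\theta-2\theta$ | $-\dot{\mathcal D}^0$ | $-\mathcal D^0$ |
| $0i$ | $0$ | $\frac12(\dot{\mathcal D}^i-\mathcal D^i)$ | $\mathcal D^i$ |
| $ij$ | $\dot\Theta_{ij}+3\Theta_{ij}+\theta\delta_{ij}$ | $\mathcal D^0\delta_{ij}$ | $-\mathcal D^0\delta_{ij}$ |

Setting the sum of each row to zero, and writing TF for the trace-free part, we find

$$\dot\theta=-6\theta,\qquad \dot\Theta^{\rm TF}_{ij}=-3\Theta^{\rm TF}_{ij},\qquad \dot{\mathcal D}^0=-\mathcal D^0+4\theta,\qquad \dot{\mathcal D}^i=-\mathcal D^i,$$

$$\dot n=-3n+\theta+\mathcal D^0,\qquad \dot\gamma_{0i}=-2\gamma_{0i}+\mathcal D^i.$$

This system is triangular, with eigenvalues $-1$, $-2$, $-3$ and $-6$. All eigenvalues of the limiting matrix are therefore negative, as Lemma 1 requires.
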